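# Linearized stability for the quasilinear Maxwell system with localized conductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the anisotropic quasilinear Maxwell system in a perfectly conducting cavity, damped by a conductivity that is positive on a subregion and zero elsewhere. We prove that small charge-free solutions are global, bounded in $H^3$ and exponentially decaying in all lower norms if and only if the linearization decays exponentially for regular data. In smooth isotropic media this holds under the geometric control condition, so the damping need not cover the boundary. For anisotropic and composite media we give a criterion that involves only the linear part of the material laws. Under the interface condition of Nutt and Schnaubelt we obtain their exponential rate in $H^3$ without any restriction on the charges, the limit being a static field. A Kerr medium shows that this top-order rate fails in general.

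## 1. Introduction

A conducting part of a cavity dissipates electromagnetic energy, and it should damp all small fields provided the waves can reach it. For instantaneous nonlinear material laws this is a question about a quasilinear hyperbolic system with characteristic boundary. Lasiecka, Pokojovy and Schnaubelt [8] answered it for everywhere positive conductivity. Nutt and Schnaubelt [14] recently treated conductivities supported on a region containing a collar of the boundary. To our knowledge this is the only quasilinear result with localized conductivity. We show that the nonlinear problem is decided by its linearization.

We study the system

$$
\begin{aligned}
\partial_t(\varepsilon(x,E)E)&=\operatorname{curl}H-\sigma E, &\qquad \partial_t(\mu(x,H)H)&=-\operatorname{curl}E &&\text{in }\Omega,\\
E\times\nu&=0\ \text{ on }\partial\Omega, & (E,H)(0)&=u_0,
\end{aligned}\tag{1.1}
$$

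for $u=(E,H)$. An interface $\Gamma$ splits the bounded domain $\Omega$ into a part $\omega$, where $\sigma$ is uniformly positive, and a part $\upsilon$, where $\sigma=0$. Solutions lie in the piecewise Sobolev space $H^3_\Gamma$. The main result of [14], Theorem 8.1 there, is the estimate

$$\|u(t)\|_{H^3_\Gamma}\le Ce^{-\kappa t}\|u_0\|_{H^3_\Gamma}\tag{1.2}$$

for small data. It has four hypotheses: $\omega$ contains a collar of $\partial\Omega$, the coefficients obey a radial non-trapping condition, the data are charge-free, and the jumps of the differentiated material laws across $\Gamma$ have a sign *along the unknown solution*. The last hypothesis holds if the linear coefficients have strict jumps. It can fail in a homogeneous Kerr medium, since surface charges on $\Gamma$ make $E$ discontinuous.

Our results are the following.

- **A characterization (Theorem 8.1).** The estimates $\|u(t)\|_{H^k_\Gamma}\le Ce^{-\kappa(3-k)t}\|u_0\|_{H^3_\Gamma}$, $0\le k\le3$, hold for all small charge-free data if and only if the linearization decays exponentially from $H^1_\Gamma$ to $L^2$. In this case also $u(t)\to0$ in $H^3_\Gamma$. No geometric condition enters.
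- **Geometric criteria (Corollary 8.2).** These estimates hold under the geometric control condition if $\varepsilon(\cdot,0)$ and $\mu(\cdot,0)$ are smooth and proportional, for instance scalar. They also hold under a non-trapping condition and a non-strict interface condition on $\varepsilon(\cdot,0)$ and $\mu(\cdot,0)$ alone.
- **Arbitrary charges (Theorem 8.3).** In the setting of [14], with a general vector field in place of the radial one, the charge conditions can be dropped. The solution then converges exponentially in $H^3_\Gamma$ to a static field. This contains (1.2).
- **Sharpness (Proposition 8.4).** For a homogeneous Kerr medium in a ball with a conducting collar, there is no uniform decay rate in $H^3_\Gamma$. So the loss of the rate at $k=3$ in Theorem 8.1 is unavoidable, and (1.2) becomes false if the interface condition is imposed only on the linear coefficients.

As in [14], we do require that $\sigma$ is bounded below on its support and that $\Gamma$ stays away from $\partial\Omega$.

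For the linear system with constant scalar coefficients, Phung [15] proved exponential decay under the geometric control condition of Bardos, Lebeau and Rauch [2]. The extension of this microlocal approach to (1.1) is mentioned as open in [14]. Variable coefficients have been handled by Morawetz multipliers in [11] and [13]; see also [3] for time-harmonic transmission problems. Strong and semi-uniform stability are studied in [12] and [19].

We do not estimate all derivatives by the dissipation, as is done in [8] and [14]. The linear semigroup only provides decay in $L^2$. By interpolation the Lipschitz norm is then integrable in time, which keeps the top-order energy bounded. Such a coupling of low-order decay and high-order boundedness is classical, see [7] and [5]; compare [6] for semilinear damped waves.

The obstacle in the present problem is to recover space derivatives from time derivatives, uniformly in time and across $\Gamma$. We show that the curl-free part of the field solves an ordinary differential equation whose generator is bounded on $H^k_\Gamma$. Its spectrum is located by elliptic regularity with complex coefficients. This replaces the analysis of tangential and normal derivatives in [14].

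Sections 2–4 contain the setting and the energy estimates. Section 5 treats the Helmholtz decomposition, Section 6 observability and linear decay, and Section 7 spatial regularity. The main theorems are stated and proved in Section 8. The appendix lists the quoted elliptic and microlocal results.

## 2. Notation

Let $\Omega\subset\mathbb R^3$ be a bounded domain with $C^5$-boundary. Let $\Gamma\subset\Omega$ be a compact $C^5$-surface without boundary such that $\Omega_\pm:=\Omega\setminus\Gamma$ is the disjoint union of non-empty open sets $\omega$ and $\upsilon$ with $\partial\omega\cap\Omega=\partial\upsilon\cap\Omega=\Gamma$. None of $\partial\Omega$, $\Gamma$, $\omega$, $\upsilon$ has to be connected. On $\Gamma$ the unit normal $\nu$ points into $\omega$, and $f_+$ and $f_-$ are the traces from $\omega$ and $\upsilon$.

### Function spaces

We write $H^k_\Gamma=H^k(\Omega_\pm)$ with norm $\|\cdot\|_k$. The symbols $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ and $\perp$ refer to $L^2(\Omega)$, and $\|\cdot\|_\infty$ to $L^\infty(\Omega)$. For an interval $J$ let $\mathcal G^3(J)=\bigcap_{j=0}^3C^j(J,H^{3-j}_\Gamma)$. Primes on time-dependent functions are time derivatives. Constants in $\lesssim$ are independent of time and of the solution. Besides $\|f\|_k\lesssim\|f\|^{1-k/3}\|f\|_3^{k/3}$, we use the Gagliardo–Nirenberg inequalities

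$$\|f\|_\infty\lesssim\|f\|^{\frac12}\|f\|_3^{\frac12},\qquad \|f\|_{W^{1,\infty}(\Omega_\pm)}\lesssim\|f\|^{\frac16}\|f\|_3^{\frac56},\qquad \|f\|_{L^4}^2\lesssim\|f\|^{\frac12}\|f\|_1^{\frac32}.\tag{2.1}$$

The operator $M(E,H)=(\operatorname{curl}H,-\operatorname{curl}E)$ is skew-adjoint in $L^2(\Omega)^6$ on
$$\mathcal D=\{(E,H)\in H(\operatorname{curl},\Omega)^2: E\times\nu=0\text{ on }\partial\Omega\}.$$
The tangential interface conditions are part of $\mathcal D$. Let $H^1_c$ consist of the functions in $H^1(\Omega)$ that are locally constant on $\partial\Omega$. The electric components of $\ker M$ form the space $\nabla H^1_c$, as one sees by extending them by zero to $\mathbb R^3$.

## 3. Problem setting

### Assumptions on the coefficients

Put $\theta(u)=(\varepsilon(\cdot,E)E,\mu(\cdot,H)H)$. Let $a(u)=\partial_u\theta(u)$ be its block diagonal Jacobian, and $a_0=a(0)=\operatorname{diag}(\varepsilon_0,\mu_0)$. The following hypothesis is in force throughout.

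**(H)** The maps $\varepsilon,\mu,\partial_\xi\varepsilon,\partial_\xi\mu$ of $(x,\xi)$ are $C^3$ on $\overline\omega\times\mathbb R^3$ and on $\overline\upsilon\times\mathbb R^3$. The matrices $a(u)$ are symmetric, and $a_0$ is uniformly positive definite. The conductivity $\sigma$ is symmetric, $C^3$ and positive definite on $\overline\omega$, and it vanishes on $\upsilon$.

With $\Sigma(E,H)=(\sigma E,0)$ and $L=M-\Sigma$, problem (1.1) reads

$$\theta(u)'=a(u)u'=Lu,\qquad u(t)\in\mathcal D,\qquad u(0)=u_0.\tag{3.1}$$

The linearization $A=a_0^{-1}L$ generates a semigroup $S(t)$, which is contractive for the scalar product $\langle a_0\cdot,\cdot\rangle$. The static fields form the space
$$\mathcal K=\{w\in\ker M:\Sigma w=0\}=\ker A=\ker A^*.$$
Its $a_0$-orthogonal complement $X$ contains the range of $A$. We denote by $P$ and $Q$ the $a_0$-orthogonal projections onto $\ker M$ and $X$, respectively.

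### Assumptions on the initial values

A small field $u_0\in H^3_\Gamma$ is *compatible* if $u_0$ and the values $u'(0)$ and $u''(0)$, computed formally from (3.1), belong to $\mathcal D$. It is *charge-free* if $\theta(u_0)\perp\mathcal K$. Every solution satisfies

$$\theta(u(t))-\theta(u_0)\perp\mathcal K.\tag{3.2}$$

In [14] the field $\mu(H_0)H_0$ is orthogonal to all curl-free fields, and $\varepsilon(E_0)E_0$ is divergence-free on $\upsilon$ with zero flux through each component of $\Gamma$. Such data are charge-free by the divergence theorem.

### Existence of solutions

We use Theorems 3.1 and 7.3 of Schnaubelt and Spitz [17]. They are formulated for two subdomains and extend to finitely many, as noted in the introduction of that paper.

**Theorem 3.1.** *There is $\delta_0\in(0,1]$ such that $a(v)$ is uniformly positive definite for $\|v\|_3\le\delta_0$ and the following holds.*

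*a) For compatible $u_0$ with $\|u_0\|_3<\delta_0$, problem (3.1) has a unique local solution in $\mathcal G^3$. It can be continued as long as $\|u(t)\|_3\le\delta_0$.*

*b) Let $F\in H^3((0,1)\times\Omega_\pm)$ vanish near $t=0$. For sufficiently small $\eta>0$, the problem $\theta(u)'=Lu+\eta F$, $u(0)=0$, has a solution with $\|u\|_{\mathcal G^3([0,1])}\le C\eta\|F\|_{H^3}$, where $C$ is independent of $F$ and $\eta$.*

Part b) is the continuous dependence on the data, followed by the linear a priori estimate with coefficient $a(u)$.

### Geometric conditions

The next conditions are assumed only where stated. For $m\in C^1(\overline\Omega,\mathbb R^3)$ and a symmetric matrix function $\alpha$, set
$$q_\alpha(\xi)=(\operatorname{div}m)\,\alpha\xi\cdot\xi+((m\cdot\nabla)\alpha)\xi\cdot\xi-2\,((\alpha\xi\cdot\nabla)m)\cdot\xi .$$

**(N)** We have $\overline\upsilon\subset\Omega$. For some $m$ and some open neighborhood $O$ of $\overline\upsilon$, the forms $q_{\varepsilon_0}$ and $q_{\mu_0}$ are uniformly positive definite on $O\setminus\Gamma$.

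For $m(x)=x-x_0$ this is the non-trapping condition of [14]. A symmetric matrix function $b$ satisfies the *interface condition* if

$$(m\cdot\nu)(b_+-b_-)\ge0\quad\text{on }\Gamma.\tag{3.3}$$

In [14] this is required for $b=a(u(t))$.

**(G)** We have $\partial\Omega\in C^\infty$, $\varepsilon_0\in C^\infty(\overline\Omega)$, and $\mu_0=\zeta^2\varepsilon_0$ for a positive scalar $\zeta\in C^\infty(\overline\Omega)$. Every maximally extended generalized geodesic in $\overline\Omega$ of the metric $\mathsf g=\det(\zeta\varepsilon_0)\,(\zeta\varepsilon_0)^{-1}$ meets $\overline\omega\setminus\Gamma$.

Generalized geodesics are the projections of the Melrose–Sjöstrand bicharacteristics of $dt^2-\mathsf g$, see [2]. For scalar coefficients, $\mathsf g=\varepsilon_0\mu_0\,dx^2$ is the optical metric.

For example, let $\Omega$ be a ball with a smooth strictly convex obstacle removed, and let $\omega$ be a collar of the outer sphere. Then (G) holds for every smooth scalar $\varepsilon_0>0$ and $\mu_0=1/\varepsilon_0$. The collar assumption of [14] fails here, and in general so does its non-trapping condition.

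## 4. Auxiliary results and energy estimates

In Sections 4–7, unless stated otherwise, $u\in\mathcal G^3(J)$ is a solution of (3.1) with $\|u(t)\|_3\le\delta\le\delta_0$ on $J$, and $s\le t$ lie in $J$. We abbreviate $a=a(u)$ and set
$$n=n(u)=a_0^{-1}\theta(u)-u,\qquad r=-2a'u''-a''u',$$
$$Z=\|u'\|_2+\|u''\|_1+\|u'''\|,\qquad g=\|u'\|_\infty Z+\|u''\|_{L^4}^2 .$$
Then

$$(u+n)'=Au,\qquad au''=Lu'-a'u',\qquad au'''=Lu''+r.\tag{4.1}$$

**Lemma 4.1.** *We have $Z\lesssim\|Lu\|_2\lesssim\|u\|_3$, $\ \|a-a_0\|_3\lesssim\delta$, and $\|r'\|+\|a'\|_\infty\|u'''\|\lesssim g$. Moreover,*

$$\|n(u)-n(v)\|_3\lesssim\delta\|u-v\|_3\quad\text{if }\|v\|_3\le\delta,\tag{4.2}$$
$$\|n'\|_2+\|n''\|_1+\|n'''\|+\|r\|+g\lesssim\delta Z,\tag{4.3}$$
$$\|n'\|\lesssim\|u\|^{7/6}\delta^{5/6},\qquad g\lesssim\|u\|^{1/6}\delta^{11/6}.\tag{4.4}$$

*Proof.* Multiplication is bounded from $H^2_\Gamma\times H^k_\Gamma$ to $H^k_\Gamma$ for $k\le2$ and from $H^1_\Gamma\times H^1_\Gamma$ to $L^2$, and $H^3_\Gamma$ is an algebra. Since $\partial_\xi\varepsilon$ and $\partial_\xi\mu$ are $C^3$, we have $\|a(v)-a_0\|_3\lesssim\|v\|_3$. Integration along the segment from $v$ to $u$ gives (4.2). Solving (3.1) and (4.1) successively for $u',u'',u'''$ yields the bound on $Z$, as well as
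$$\|u'\|\lesssim\|u\|_1,\qquad \|u'\|_\infty\lesssim\|u\|_{W^{1,\infty}(\Omega_\pm)},\qquad \|u''\|\lesssim\|u\|_2 .$$
By the chain rule, $|a'|\lesssim|u'|$ and $|r'|\lesssim|u'||u'''|+|u''|^2+|u'|^2|u''|+|u'|^4$. Furthermore,
$$a_0n'=(a-a_0)u',\qquad a_0n''=(a-a_0)u''+a'u',\qquad a_0n'''=(a-a_0)u'''-r.$$
These formulas give the bound on $r'$ and (4.3). Finally, (4.4) follows from $\|n'\|\lesssim\|u\|_\infty\|u\|_1$ and (2.1). ∎

The field $u'''$ only lies in $L^2$. We regularize it by the difference quotients $\Delta_hf=(f(\cdot+h)-f)/h$, which preserve the boundary and interface conditions. The function $v^h=\Delta_hu'$ is $C^2$ with values in $L^2$ and $C^1$ with values in $\mathcal D$. It solves

$$a\,\partial_tv^h=Lv^h+r^h,\qquad r^h=-\Delta_h(a'u')-(\Delta_ha)\,u''(\cdot+h).\tag{4.5}$$

Since $u,a\in\mathcal G^3$, the product rules above show that $v^h\to u''$ and $r^h\to r$ in $C^1([s,t],L^2)$ as $h\to0$.

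**Lemma 4.2.** *We have*
$$\|u'''(t)\|^2+\int_s^t\|\Sigma u'''\|^2\,d\tau\lesssim\|u'''(s)\|^2+\int_s^tgZ\,d\tau,$$
$$\|u''(t)\|^2+\int_s^t\|\Sigma u''\|^2\,d\tau\lesssim\|u''(s)\|^2+\delta\int_s^tZ^2\,d\tau.$$

*Proof.* If $w\in C^1(J,L^2)\cap C(J,\mathcal D)$ solves $aw'=Lw+G$, then

$$\tfrac{d}{dt}\langle aw,w\rangle+2\langle\Sigma w,w\rangle=\langle a'w+2G,w\rangle.\tag{4.6}$$

Apply this to $w^h=\partial_tv^h$ with $G^h=\partial_tr^h-a'w^h$, and to $v^h$ with $G=r^h$. Then integrate, let $h\to0$, and use Lemma 4.1. ∎

## 5. Helmholtz decomposition

By Theorem A.1, the projection $P$ is bounded on $H^k_\Gamma$ and

$$\|(I-P)w\|_k\lesssim\|Mw\|_{k-1},\qquad w\in\mathcal D,\quad k\in\{1,2,3\}.\tag{5.1}$$

The $L^2$-term of Theorem A.1 has been removed by the usual compactness argument, since $M$ is injective on $(I-P)\mathcal D$. Versions of parts a) and b) of the next lemma are found in [12], [13] and [19].

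**Lemma 5.1.** *a) $\|Qy\|\lesssim\|\Sigma y\|$ for $y\in\ker M$.*

*b) $\|Qw\|\lesssim\|Aw\|$ for $w\in\mathcal D$, and $A$ is invertible in $X$.*

*c) $Q$ is bounded on $H^3_\Gamma$.*

*Proof.* a) Let $y=(\nabla p,H)$. Subtract from $p$ its mean on each component of $\omega$, and extend the result across $\Gamma$ with support near $\overline\omega$. This gives $\tilde p\in H^1_c$ with $\|\nabla\tilde p\|\lesssim\|\nabla p\|_{L^2(\omega)}$ and $y-(\nabla\tilde p,0)\in\mathcal K$.

b) Write $Qw=(I-P)w+QPw$. Part a) and (5.1) give $\|Qw\|\lesssim\|Aw\|+\|\Sigma w\|$. The estimate follows because $\|\Sigma w\|^2\lesssim|\langle a_0Aw,w\rangle|=|\langle a_0Aw,Qw\rangle|$. The range of $A$ is thus closed, and it is dense in $X$ as $\ker A^*=\mathcal K$.

c) The fields $(I-Q)f$ and $Pf$ have the same magnetic part. The electric part of $(I-Q)f$ is $\nabla p$, where $p$ is locally constant on $\overline\omega\cup\partial\Omega$ and $\operatorname{div}(\varepsilon_0\nabla p)=\operatorname{div}(\varepsilon_0f_E)$ on $\upsilon$. Here $f_E$ denotes the electric part of $f$. Now use Theorem A.2 and the closed graph theorem. ∎

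Let $Y=\ker M\cap X$. Its elements have the form $(\nabla p,0)$ with $\operatorname{div}(\varepsilon_0\nabla p)=0$ on $\upsilon$. The operator $B=Pa_0^{-1}\Sigma$ maps into $Y$ and is bounded on $H^k_\Gamma$ for $k\le3$. It governs the relaxation of the charges in $\omega$ and on $\Gamma$.

**Lemma 5.2.** *There is $\gamma>0$ such that $\|e^{-tB}y\|_k\lesssim e^{-\gamma t}\|y\|_k$ for $t\ge0$, $y\in Y\cap H^k_\Gamma$ and $k\in\{1,2,3\}$.*

*Proof.* We complexify. As $B$ is bounded, it suffices to show that $\lambda+B$ is bijective on $Y\cap H^k_\Gamma$ for $\operatorname{Re}\lambda\ge0$.

On $Y$ the operator $B$ is $a_0$-self-adjoint, and $\langle a_0By,y\rangle=\langle\Sigma y,y\rangle\gtrsim\|y\|^2$ by Lemma 5.1. So $\lambda+B$ is bijective on $Y$. Let $(f,0)\in Y\cap H^k_\Gamma$ and $(\nabla p,0)=(\lambda+B)^{-1}(f,0)$. Then $p\in H^1_c$ and
$$\int_\Omega(\lambda\varepsilon_0+\sigma)\nabla p\cdot\nabla\varphi\,dx=\int_\Omega\varepsilon_0f\cdot\nabla\varphi\,dx,\qquad\varphi\in H^1_0(\Omega).$$
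We have to show $p\in H^{k+1}_\Gamma$.

If $\lambda\ne0$, the matrix $e^{-\frac i2\arg\lambda}(\lambda\varepsilon_0+\sigma)$ has uniformly positive real part on both sides of $\Gamma$. The transmission case of Theorem A.2 gives the claim.

If $\lambda=0$, the problem decouples. On $\omega$ we have
$$\operatorname{div}(\sigma\nabla p)=\operatorname{div}(\varepsilon_0f),\qquad \nu\cdot(\sigma\nabla p)_+=\nu\cdot\big((\varepsilon_0f)_+-(\varepsilon_0f)_-\big)\in H^{k-1/2}(\Gamma).$$
Hence $p\in H^{k+1}(\omega)$. On $\upsilon$, the function $p$ then solves $\operatorname{div}(\varepsilon_0\nabla p)=0$ with Dirichlet data in $H^{k+1/2}(\partial\upsilon)$. Thus $p\in H^{k+1}(\upsilon)$. ∎

## 6. Observability-type estimate and linear decay

We start with a multiplier estimate. The removal of the charges by a projection and the sign of the interface term follow Sections 5 and 6 of [14]; for the multiplier see also [11] and [3]. The solution $u=0$, for which $a=a_0$, is allowed.

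**Proposition 6.1.** *Assume (N). Let $\delta$ be sufficiently small, and let $a=a(u)$ satisfy (3.3) on $[s,t]$. Let $v\in C^2([s,t],L^2)\cap C^1([s,t],\mathcal D)$ and $f\in C^1([s,t],L^2)$ satisfy $av'=Lv+f$. With $d=\|\Sigma v\|+\|\Sigma v'\|+\|f\|+\|f'\|$, we have*
$$\int_s^t\|v'\|^2\,d\tau\lesssim\sum_{\tau\in\{s,t\}}\big(\|v(\tau)\|^2+\|v'(\tau)\|^2\big)+\int_s^td^2\,d\tau .$$

*Proof.* Multiplying $m$ by a cutoff and shrinking $O$, we may assume that $m$ vanishes near $\partial\Omega$. Write $a=\operatorname{diag}(\alpha,\beta)$. For small $\delta$, the forms $q_\alpha$ and $q_\beta$ are uniformly positive on $O\setminus\Gamma$. Fix $\chi\in C^\infty(\overline\Omega,[0,1])$ with $\chi=0$ near $\overline\upsilon$ and $\chi=1$ off $O$.

1) At each time let $y$ be the $a$-orthogonal projection of $v'$ onto $\ker M$. Then $\langle ay,\varphi\rangle=\langle f-\Sigma v,\varphi\rangle$ for all $\varphi\in\ker M$. Since $a$ is $C^1$ with values in $L^\infty$, the Lax–Milgram lemma shows that $y$ is $C^1$ with values in $L^2$ and $\|y\|+\|y'\|\lesssim d$. The field $w=(V,W)=v'-y$ satisfies $\|w\|\lesssim\|v'\|$ and
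$$(aw)'=Mw+F,\qquad F=f'-\Sigma v'-(ay)',\qquad\|F\|\lesssim d.$$
As $aw\perp\ker M$, we have $\operatorname{div}(\alpha V)=\operatorname{div}(\beta W)=0$ on all of $\Omega$, and $w\in H^1_\Gamma$ by Theorem A.1.

2) For $I_1=\int_\Omega m\cdot(\alpha V\times\beta W)\,dx$ we obtain
$$I_1'=\int_\Omega m\cdot(\operatorname{curl}V\times\alpha V+\operatorname{curl}W\times\beta W)\,dx+O(d\|w\|).$$
On $\Omega_\pm$, the equation $\operatorname{div}(\alpha V)=0$ gives
$$m\cdot(\operatorname{curl}V\times\alpha V)=\tfrac12q_\alpha(V)+\operatorname{div}\big[(m\cdot V)\alpha V-\tfrac12(\alpha V\cdot V)m\big].$$
On $\Gamma$ we have $V_-=V_++j\nu$ for a scalar function $j$, and $\alpha_-V_-\cdot\nu=\alpha_+V_+\cdot\nu$. The divergence term therefore integrates to $\frac12\int_\Gamma(m\cdot\nu)(\alpha_+-\alpha_-)V_+\cdot V_-$. The same two relations yield
$$
\begin{aligned}
(\alpha_+-\alpha_-)V_+\cdot V_-&=(\alpha_+-\alpha_-)V_+\cdot V_++j^2\alpha_-\nu\cdot\nu\\
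&=(\alpha_+-\alpha_-)V_-\cdot V_--j^2\alpha_+\nu\cdot\nu .
\end{aligned}
$$
Use the first line where $m\cdot\nu>0$ and the second where $m\cdot\nu<0$. By (3.3), the interface integral is nonnegative. The field $W$ is treated in the same way, so that

$$c\|w\|^2\le I_1'+C\int_\Omega\chi|w|^2\,dx+Cd\|w\|.\tag{6.1}$$

3) Since $\chi$ vanishes on $\upsilon$, we have $\int\chi|V|^2\,dx\lesssim d^2$. Denote electric and magnetic parts by the subscripts $E$ and $H$, and put $I_2=\int_\Omega\chi\,\alpha V\cdot v_E\,dx$. We have $v_E'=V+y_E$ and $\operatorname{curl}v_E=-\beta(W+y_H)+f_H$. Integration by parts leads to
$$I_2'=\int_\Omega\chi(\alpha V\cdot V-\beta W\cdot W)\,dx+O(d\|w\|+d^2).$$
Together with (6.1), this gives $\frac c2\|w\|^2\le(I_1-C_1I_2)'+C_2d^2$ for suitable constants. We integrate in time and use $v'=w+y$. ∎

**Theorem 6.2.** *Assume either (G), or (N) together with (3.3) for $b=a_0$. Then $\|S(t)Qf\|\lesssim e^{-\kappa t}\|f\|$ for some $\kappa>0$.*

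*Proof under (N).* Apply Proposition 6.1 with $a=a_0$ to $v=S(\cdot)v_0$, where $v_0\in X\cap D(A^2)$. The energy identity (4.6) and Lemma 5.1 give
$$\int_0^\infty\|S(t)Av_0\|^2\,dt\lesssim\|v_0\|^2+\|Av_0\|^2\lesssim\|Av_0\|^2 .$$
The vectors $Av_0$ are dense in $X$, so Datko's theorem [4, Theorem V.1.8] applies. ∎

*Proof under (G).* We deduce decay from propagation of singularities, in the spirit of [2]. To absorb the impedance $\zeta$ we add a circle of variable length, a familiar device for weighted Laplacians (see e.g. [9]). Equip $\overline\Omega\times\mathbb S^1$ with the metric $\tilde{\mathsf g}=\mathsf g+\zeta^{-2}d\vartheta^2$. Its volume density is $\zeta^{-1}\sqrt{\det\mathsf g}$, and $\sqrt{\det\mathsf g}\;\mathsf g^{-1}=\zeta\varepsilon_0$. A $\vartheta$-independent form $\mathsf E=E\cdot dx$ thus satisfies

$$|\mathsf E|^2\,d\mathrm{vol}=\varepsilon_0E\cdot\overline E\,dx\,d\vartheta,\qquad|d\mathsf E|^2\,d\mathrm{vol}=\mu_0^{-1}\operatorname{curl}E\cdot\operatorname{curl}\overline E\,dx\,d\vartheta,\tag{6.2}$$

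and $d^*\mathsf E=0$ if and only if $\operatorname{div}(\varepsilon_0E)=0$.

1) Suppose that the claim fails. Spectral points of $A$ on $i\mathbb R$ are approximate eigenvalues. So the Gearhart–Prüss theorem [4, Theorem V.1.11] provides $\tau_n\in\mathbb R$ and $a_0$-unit vectors $w_n\in X\cap\mathcal D$ with $(A-i\tau_n)w_n\to0$. By conjugation and Lemma 5.1, we may assume $\tau_n\ge2c$ for some $c\in(0,1)$.

Pairing with $w_n$ and taking real parts gives $\Sigma w_n\to0$. Hence $(A_0-i\tau_n)w_n\to0$ for the $a_0$-skew-adjoint operator $A_0=a_0^{-1}M$. We replace $w_n$ by its normalized spectral projection for $-iA_0$ onto $[\tau_n-c,\tau_n+c]$. This preserves both limits and ensures $Pw_n=0$.

If $(\tau_n)$ has a bounded subsequence, then (5.1) and compactness yield $(E,H)\ne0$ with $A_0(E,H)=i\tau(E,H)$, $\tau>0$, and $E=0$ on $\omega$. By (6.2), $E\cdot dx$ is an eigenform of the Hodge Laplacian on the connected manifold $\Omega\times\mathbb S^1$. It vanishes on an open set, and thus everywhere by Aronszajn's theorem [1]. Then $H=0$ as well, which is impossible. Therefore $\tau_n\to\infty$.

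2) Let $u_n=(E_n,H_n)=e^{tA_0}w_n$. Locally uniformly in $t$, we have in $L^2$
$$u_n=e^{i\tau_nt}w_n+o(1),\qquad\partial_t^ju_n=(i\tau_n)^ju_n+O(\tau_n^{j-1}),\quad j=1,2.$$
In particular $E_n\to0$ in $L^2(\omega)$. Let $\chi\in C^\infty(\overline\Omega)$ be real with support in $\overline\omega\setminus\Gamma$. Integration by parts gives
$$\int_\Omega\chi^2\big(\mu_0\partial_tH_n\cdot\overline{H_n}+E_n\cdot\varepsilon_0\partial_t\overline{E_n}\big)\,dx=O(1).$$
Dividing by $\tau_n$, we see that $\chi H_n\to0$. Hence $\chi\partial_t^2u_n=o(\tau_n^2)$. Moreover,
$$\operatorname{curl}(\chi\partial_tE_n)=-\chi\mu_0\partial_t^2H_n+O(\tau_n),\qquad\operatorname{div}(\varepsilon_0\chi\partial_tE_n)=O(\tau_n).$$
So (A.1) yields $\|\chi\partial_tE_n\|_{H^1(\Omega)}=o(\tau_n^2)$. It also gives $\|E_n\|_{H^1(\Omega)}=O(\tau_n)$.

We exhaust $\mathbb R\times(\overline\omega\setminus\Gamma)$ by compact sets and pass to a diagonal subsequence with $\tau_{n+1}\ge2\tau_n\ge4$, along which the $o(\tau_n^2)$-terms become summable after division by $\tau_n^2$. Then $\tilde u=(E,H)=\sum_n\tau_n^{-2}u_n$ solves $\partial_t\tilde u=A_0\tilde u$, and

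$$E\in H^1_{\rm loc}(\mathbb R\times\overline\Omega),\qquad\partial_tE\in H^1_{\rm loc}(\mathbb R\times(\overline\omega\setminus\Gamma)),\qquad\partial_t^2\tilde u\notin L^2((0,1)\times\Omega).\tag{6.3}$$

The last property holds because the fields $\tau_n^{-2}\partial_t^2u_n(t)$ lie in mutually orthogonal spectral subspaces and their $a_0$-norms tend to $1$.

3) Consider $\mathsf E=E\cdot dx$ on $\mathbb R\times\overline\Omega\times\mathbb S^1$ with the metric $dt^2-\tilde{\mathsf g}$. It satisfies $d^*\mathsf E=0$ and the relative boundary condition. For a smooth test form $\varphi=\varphi_0\,dt+\varphi_x\cdot dx+\varphi_\vartheta\,d\vartheta$, this boundary condition includes $\varphi_0=0$ and $\varphi_x\times\nu=0$. By (6.2),
$$\langle d\mathsf E,d\varphi\rangle=\int\Big(\mu_0^{-1}\operatorname{curl}E\cdot\operatorname{curl}\overline{\varphi_x}-\varepsilon_0\partial_tE\cdot(\partial_t\overline{\varphi_x}-\nabla\overline{\varphi_0})\Big)\,dt\,dx\,d\vartheta .$$
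This integral vanishes, since $\mu_0^{-1}\operatorname{curl}E=-\partial_tH$ and $\varepsilon_0\partial_tE=\operatorname{curl}H$.

By Theorem A.3, the set $\mathrm{WF}_b^{1,1}(\mathsf E)$ is a union of maximally extended generalized bicharacteristics. As $\partial_\vartheta\mathsf E=0$, the variable $\xi_\vartheta$ dual to $\vartheta$ vanishes along them. The symbol is $\tau^2-|\xi|_{\mathsf g}^2-\zeta^2\xi_\vartheta^2$. Hence they project to generalized geodesics of $\mathsf g$, which meet $\overline\omega\setminus\Gamma$ by (G).

Over $\overline\omega\setminus\Gamma$, however, $\mathrm{WF}_b^{1,1}(\mathsf E)$ is empty by (6.3), because $\partial_t$ is elliptic on the characteristic set. So it is empty altogether, and $\partial_tE\in H^1_{\rm loc}(\mathbb R\times\overline\Omega)$. Then $\partial_t^2E$ and $\partial_t^2H=-\mu_0^{-1}\operatorname{curl}\partial_tE$ belong to $L^2((0,1)\times\Omega)$, contradicting (6.3). ∎

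## 7. Regularity analysis

No geometric condition is used in this section. For continuous $h\ge0$ put
$$\mathcal T_\gamma h(t)=h(t)+\int_s^te^{-\gamma(t-\tau)}h(\tau)\,d\tau .$$
One has $\mathcal T_\gamma\mathcal T_\gamma h\lesssim\mathcal T_{\gamma/2}h$ and $\mathcal T_\gamma e^{-\gamma(\cdot-s)}\lesssim e^{-\gamma(\cdot-s)/2}$. Gronwall's inequality gives the following absorption rule for continuous $f\ge0$, where $\eta>0$ is small in terms of $C$ and $\gamma$:

$$f\le C\big(e^{-\gamma(\cdot-s)}f_0+\mathcal T_\gamma(h+\eta f)\big)\quad\Longrightarrow\quad f\lesssim e^{-\gamma(\cdot-s)/2}f_0+\mathcal T_{\gamma/2}h.\tag{7.1}$$

We write $\mathcal T=\mathcal T_\gamma$ and allow $\gamma>0$ to decrease finitely many times.

**Lemma 7.1.** *Let $k\in\{1,2,3\}$, $w\in C(J,H^k_\Gamma\cap\mathcal D)$ and $\rho\in C(J,H^k_\Gamma)$. Assume that $U=w+\rho$ belongs to $C^1(J,X)$ and $U'=Aw$. Then*
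$$\|w(t)\|_k\lesssim e^{-\gamma(t-s)}\|U(s)\|_k+\mathcal T\big(\|U'\|_{k-1}+\|\rho\|_k\big)(t).$$

*Proof.* Since $Mw=a_0U'+\Sigma w$, estimate (5.1) gives
$$\|(I-P)w\|_k\lesssim\|U'\|_{k-1}+\|w\|_{k-1}.$$
The function $y=PU$ takes values in $Y$, and $w=y+(I-P)w-P\rho$. As $Pa_0^{-1}M=0$, it solves
$$y'=-Bw=-By-B\big((I-P)w-P\rho\big).$$
Duhamel's formula and Lemma 5.2 thus imply
$$\|w(t)\|_k\lesssim e^{-\gamma(t-s)}\|U(s)\|_k+\mathcal T\big(\|U'\|_{k-1}+\|\rho\|_k+\|w\|_{k-1}\big)(t).$$
We have $\|w\|_{k-1}\le\eta\|w\|_k+C_\eta\|w\|$. Lemma 5.1 and $(I-Q)w=-(I-Q)\rho$ give $\|w\|\lesssim\|U'\|+\|\rho\|$. Now apply (7.1). ∎

**Proposition 7.2.** *For sufficiently small $\delta$ we have*

$$Z(t)\lesssim e^{-\gamma(t-s)}Z(s)+\mathcal T\|u'''\|(t),\tag{7.2}$$
$$\|u(t)\|_3\lesssim\|u(s)\|_3+\mathcal TZ(t).\tag{7.3}$$

*If $u_*\in\mathcal K$ satisfies $\|u_*\|_3\le\delta$ and $\theta(u_0)-\theta(u_*)\perp\mathcal K$, then*

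$$\|u(t)-u_*\|_3\lesssim e^{-\gamma(t-s)}\|u(s)-u_*\|_3+\mathcal TZ(t).\tag{7.4}$$

*Proof.* For $j\in\{1,2\}$ we use Lemma 7.1 with $k=3-j$, $w=\partial_t^ju$ and $\rho=\partial_t^jn$. Here $U=A\partial_t^{j-1}u$ lies in $X$. By (4.3),
$$\|u''\|_1\lesssim e^{-\gamma(\cdot-s)}Z(s)+\mathcal T(\|u'''\|+\delta Z),\qquad\|u'\|_2\lesssim e^{-\gamma(\cdot-s)}Z(s)+\mathcal T(\|u''\|_1+\delta Z).$$
Inserting the first inequality into the second and using (7.1), we obtain (7.2).

By (3.2), the field $w_*=(I-Q)(u+n)\in\mathcal K$ is constant in time. Lemma 5.1 yields $\|w_*\|_3\lesssim\|u(s)\|_3$. For (7.3) take $k=3$, $w=u-w_*$ and $\rho=n$, so that $\|\rho\|_3\lesssim\delta(\|w\|_3+\|w_*\|_3)$. For (7.4) take $k=3$, $w=u-u_*$ and $\rho=n(u)-n(u_*)$, so that $\|\rho\|_3\lesssim\delta\|w\|_3$ by (4.2). In both cases $U\in X$ and $\|U'\|_2\lesssim Z$. Lemma 7.1 and (7.1) finish the proof. ∎

## 8. Exponential decay

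### Linearized stability

**Theorem 8.1.** *Assume (H). The following assertions are equivalent.*

*a) There are $C,\kappa>0$ such that $\|S(t)Qf\|\le Ce^{-\kappa t}\|f\|_1$ for all $f\in H^1_\Gamma$ and $t\ge0$.*

*b) There are $r_0,C,\kappa>0$ such that for all compatible, charge-free $u_0$ with $\|u_0\|_3\le r_0$, the solution of (1.1) is global and*
$$\|u(t)\|_k\le Ce^{-\kappa(3-k)t}\|u_0\|_3,\qquad t\ge0,\quad k\in[0,3].$$

*If they hold, then $r_0$ can be chosen such that also $\|u(t)\|_3\to0$ as $t\to\infty$.*

*Proof.* 1) *Decay in $L^2$.* Assume a). Let $R=\sup_{[0,T]}\|u\|_3\le\delta$, where $\delta$ is small and independent of $T$. By (3.2) we have $u+n\in X$. Since $\|n\|\lesssim\delta\|u\|$, it follows that $\|u\|\lesssim\|Qu\|$. Equation (4.1) gives
$$Qu(t)=S(t)Qu_0-\int_0^tS(t-\tau)Qn'(\tau)\,d\tau .$$
A geometric mean of a) and the boundedness of $S(t)$ yields
$$\|S(t)Qf\|\lesssim e^{-\kappa t/7}\|f\|^{6/7}\|f\|_1^{1/7}.$$
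By (4.3) and (4.4), applied with $R$ in place of $\delta$,
$$\|n'\|^{6/7}\|n'\|_1^{1/7}\lesssim\|u\|\,R^{5/7}R^{2/7}=R\|u\|.$$
Consequently,
$$\|u(t)\|\lesssim e^{-\kappa t/7}\|u_0\|_1+\delta\int_0^te^{-\kappa(t-\tau)/7}\|u(\tau)\|\,d\tau .$$
For small $\delta$, Gronwall's inequality implies

$$\|u(t)\|\lesssim e^{-\kappa t/14}\|u_0\|_1,\qquad t\in[0,T].\tag{8.1}$$

2) *Boundedness in $H^3_\Gamma$.* From (8.1) and (4.4) we get $\int_0^Tg\,d\tau\lesssim R^2$. Lemma 4.2 then gives $\|u'''(t)\|^2\lesssim\|u_0\|_3^2+R^3$. By (7.2) and (7.3),
$$R^2\lesssim\|u_0\|_3^2+R^3.$$
For small $\delta$ this means $R\le C_0\|u_0\|_3$, with $C_0\ge1$ independent of $T$. If $C_0r_0<\delta$, the norm $\|u(t)\|_3$ never reaches $\delta$, and the solution is global by Theorem 3.1. Interpolation with (8.1) proves b).

3) *Convergence in $H^3_\Gamma$.* By (2.1) and the proof of Lemma 4.1, the norms $\|u'\|_\infty$ and $\|u''\|_{L^4}$ decay exponentially. So do $\|a'\|_\infty$, $\|a''\|_{L^4}$ and $\|(a'u')''\|$, while $Z$ is bounded.

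Take $w^h=\Delta_hu''$ and $G^h$ from the proof of Lemma 4.2. Formula (4.5) shows that $\|G^h(t)\|\lesssim e^{-ct}$ for some $c>0$, uniformly in $h\le1$. Since $G^h$ converges locally uniformly as $h\to0$, it converges in $L^1(\mathbb R_+,L^2)$.

We apply (4.6) to $w^h-w^{\tilde h}$ and use Gronwall's inequality with $\|a'\|_\infty\in L^1(\mathbb R_+)$. It follows that $w^h\to u'''$ in $L^2(\Omega)$, uniformly on $\mathbb R_+$. For fixed $h$ we have $w^h(t)\to0$ as $t\to\infty$. Hence $\|u'''(t)\|\to0$. Now (7.2) and (7.4) with $u_*=0$ give $\|u(t)\|_3\to0$.

4) *Necessity.* Assume b). We generate compatible data by a short pulse of current. Let $f\in C_c^\infty(\Omega_\pm)^6$ and $0<h\le\frac12$. Choose $0\le\varphi\in C_c^\infty(0,h)$ with $\int\varphi=1$ and $\|\varphi\|_{H^3}\lesssim h^{-4}$. For small $\eta>0$, Theorem 3.1 and Lemma 5.1 provide a solution of
$$\theta(u)'=Lu+\eta\varphi(t)\,a_0Qf,\qquad u(0)=0,\qquad\text{with}\quad\|u\|_{\mathcal G^3([0,1])}\lesssim\eta h^{-4}\|f\|_3 .$$
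The field $u(1)$ is compatible, and it is charge-free because $a_0Qf\perp\mathcal K$. By b), the solution is global, $\|u(t)\|\lesssim\eta h^{-4}e^{-3\kappa t}\|f\|_3$, and $\|n'\|=O(\eta^2)$ uniformly in time. For fixed $t\ge1$, Duhamel's formula gives
$$u(t)=\eta\int_0^h\varphi(\tau)S(t-\tau)Qf\,d\tau+O(\eta^2).$$
Divide by $\eta$ and let $\eta\to0$. As $\|S(t-\tau)Qf-S(t)Qf\|\lesssim\tau\|Af\|$, we obtain
$$\|S(t)Qf\|\lesssim(h^{-4}e^{-3\kappa t}+h)\|f\|_3 .$$
Optimizing in $h$ yields $\|S(t)Qf\|\lesssim e^{-\kappa't}\|f\|_3$ with $\kappa'=3\kappa/5$.

Finally, let $f\in H^1_\Gamma$. Set $f$ equal to zero within distance $2h$ of $\Gamma\cup\partial\Omega$ and mollify at scale $h$. The result $f_h\in C_c^\infty(\Omega_\pm)^6$ satisfies $\|f_h\|_3\lesssim h^{-3}\|f\|$. The embedding $H^1_\Gamma\subset L^6$ gives $\|f-f_h\|\lesssim h^{1/3}\|f\|_1$. Hence $\|S(t)Qf\|\lesssim(h^{-3}e^{-\kappa't}+h^{1/3})\|f\|_1$, and another optimization proves a). ∎

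Theorems 6.2 and 8.1 give the announced criteria.

**Corollary 8.2.** *Assume (H). Let either (G) hold, or (N) and $(m\cdot\nu)((a_0)_+-(a_0)_-)\ge0$ on $\Gamma$. Then all sufficiently small, compatible, charge-free data have global solutions. They satisfy the estimates of Theorem 8.1 b) and tend to $0$ in $H^3_\Gamma$.*

The interface inequality is void if $a_0$ is continuous across $\Gamma$. In particular, the corollary covers every homogeneous medium satisfying (H) with a conducting collar.

### Top-order decay with charges

**Theorem 8.3.** *Assume (H) and (N). There are $\delta,r_0,C,\kappa>0$ with the following property. Let $u_0$ be compatible with $\|u_0\|_3\le r_0$, and let $a(u(t))$ satisfy (3.3) as long as $\|u(t)\|_3\le\delta$. Then the solution is global, and there is a static field $u_*\in\mathcal K$ with $\|u_*\|_3\le C\|u_0\|_3$ and*
$$\|u(t)-u_*\|_3+Z(t)\le Ce^{-\kappa t}\|u_0-u_*\|_3,\qquad t\ge0 .$$
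*It is the only field in $\mathcal K$ with $\|u_*\|_3\le\delta$ and $\theta(u_*)-\theta(u_0)\perp\mathcal K$. In particular, $u_*=0$ for charge-free data. The condition on $a(u(t))$ holds automatically if $a_0$ satisfies (3.3) strictly.*

The case of charge-free data and $m(x)=x-x_0$ is Theorem 8.1 of [14].

*Proof.* We work on the maximal interval on which $\|u\|_3<\delta$. Apply Proposition 6.1 to (4.5) and let $h\to0$. With Lemma 4.2 and (4.3), this gives
$$\|u'''(t)\|^2+\int_s^t\|u'''\|^2\,d\tau\lesssim Z(s)^2+\delta\int_s^tZ^2\,d\tau .$$
By (7.2) and Young's convolution inequality, the same bound holds for $Z(t)^2+\int_s^tZ^2\,d\tau$. For small $\delta$ we conclude

$$Z(t)^2+\int_s^tZ^2\,d\tau\le C_1Z(s)^2.\tag{8.2}$$

Now (7.3) implies $\|u(t)\|_3\lesssim\|u_0\|_3$, so the solution is global for small $r_0$. Using (8.2) twice, we get $(t-s)Z(t)^2\le C_1^2Z(s)^2$. Iteration yields $Z(t)\lesssim e^{-\kappa t}Z(0)$ for some $\kappa>0$.

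Hence $u(t)$ converges in $H^2_\Gamma$, and weakly in $H^3_\Gamma$, to some $u_*$. Since $Lu=au'\to0$, we have $u_*\in\mathcal K$. Relation (3.2) gives $\theta(u_*)-\theta(u_0)\perp\mathcal K$. Moreover, $Z(0)\lesssim\|L(u_0-u_*)\|_2\lesssim\|u_0-u_*\|_3$. The decay estimate then follows from (7.4), after decreasing $\kappa$.

A second field $\tilde u_*$ with the stated properties satisfies
$$0=\langle\theta(u_*)-\theta(\tilde u_*),u_*-\tilde u_*\rangle\gtrsim\|u_*-\tilde u_*\|^2.$$
The last assertion follows from $\|a-a_0\|_\infty\lesssim\delta$. ∎

### Failure of a top-order rate

The following medium satisfies both sets of hypotheses of Corollary 8.2, but not (1.2). A small relaxing charge lowers the refractive index of $\omega$, and high-frequency waves in $\upsilon$ are then totally reflected at $\Gamma$. For linear transparent obstacles this whispering gallery effect is well known, see [16].

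**Proposition 8.4.** *Let $\Omega=B(0,2)$, $\upsilon=B(0,1)$, $\sigma=\mathbb 1_\omega$, $\varepsilon(E)=1-|E|^2$ and $\mu=1$. There is $c_0>0$ such that for every $T>0$ there are compatible, charge-free data $u_0\neq0$, arbitrarily small in $H^3_\Gamma$, with*
$$\|u(T)\|_3\ge c_0\|u_0\|_3 .$$

*Proof.* Fix $T$ and a small $\eta>0$, and write $\rho=|x|$. Landau symbols refer to an integer $\ell\to\infty$. They are uniform on $[0,T]$ and may depend on $T$ and $\eta$. The constants in $\lesssim$ depend on none of $T,\eta,\ell$.

1) *The background.* Let $b>0$ solve $(b-b^3)'=-b$ with $b(0)=\eta$. Then $\bar u=(b(t)\mathbb 1_\omega\,x/\rho,\,0)$ is a charge-free solution. On electric fields orthogonal to $x$, the matrix $\bar a=a(\bar u)$ acts as the scalar $N=1-b^2\mathbb 1_\omega$.

Let $\mathbf X$ be the multiple of $x\times\nabla\big(\rho^{-\ell}\operatorname{Re}(x_1+ix_2)^\ell\big)$ with norm $1$ in $L^2(\mathbb S^2)$. Put $\Lambda=\ell(\ell+1)$ and $\mathcal L=-\partial_\rho^2+\Lambda\rho^{-2}$. For $\Psi=\rho^{-1}\psi(t,\rho)\mathbf X$ we have $\operatorname{curl}\operatorname{curl}\Psi=\rho^{-1}(\mathcal L\psi)\mathbf X$. So $v=(-\partial_t\Psi,\operatorname{curl}\Psi)$ satisfies

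$$\|(\bar av)'-Lv\|=\|(N\psi_t)_t+\sigma\psi_t+\mathcal L\psi\|_{L^2(0,2)},\qquad\|v\|^2=\int_0^2\big(\psi_t^2+\psi_\rho^2+\Lambda\rho^{-2}\psi^2\big)\,d\rho.\tag{8.3}$$

2) *A trapped wave.* Let $\phi$ be the normalized first Dirichlet eigenfunction of $\mathcal L$ on $(0,1)$, with eigenvalue $\lambda^2$. A test function supported in $(1-\Lambda^{-1/3},1)$ shows that
$$\|\phi_\rho\|_{L^2}^2\le\lambda^2-\Lambda\lesssim\lambda^{4/3}.$$
In particular $\lambda/\ell\to1$. By scaling, $\phi_1=\rho\phi_\rho$ solves $(\mathcal L-\lambda^2)\phi_1=2\lambda^2\phi$. Testing this equation with $\phi$ and with $\phi_1$ gives

$$\phi_\rho(1)^2=2\lambda^2,\qquad\int_0^1\big((\partial_\rho\phi_1)^2+\Lambda\rho^{-2}\phi_1^2\big)\,d\rho=\lambda^2\big(\|\phi_1\|_{L^2}^2+1\big).\tag{8.4}$$

Set $c(t)=-1/b(t)$ and $\Theta(t)=\int_0^t(\lambda+c)\,d\tau$. Take a cutoff $\chi$ equal to $1$ near $\rho=1$ and to $0$ near $\rho=2$. We choose $\psi=p\cos\Theta$, where
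$$p=\begin{cases}\phi+c\lambda^{-1}\phi_1,&\rho<1,\\ c\lambda^{-1}\phi_\rho(1)\,e^{-(\lambda b-1)(\rho-1)}\chi(\rho),&\rho>1.\end{cases}$$
Since $\phi(1)=\phi_{\rho\rho}(1)=0$, both branches have the value $c\lambda^{-1}\phi_\rho(1)$ and the slope $(1+c/\lambda)\phi_\rho(1)$ at $\rho=1$. Hence $v\in C^1([0,T],\mathcal D)$.

We compute the residual in (8.3) for $e^{i\Theta}p$ and take real parts. On $(0,1)$ it is $e^{i\Theta}$ times
$$-2\lambda c\,(p-\phi)+(ic'-c^2)p+2i(\lambda+c)p_t+p_{tt},$$
which is $O(\lambda^{2/3})$ in $L^2$. On $(1,2)$, the functions $p$, $p_t$, $p_{tt}$ and $\lambda^{-1}p_\rho$ are $O(e^{-c_1\lambda(\rho-1)})$ with $c_1=b(T)/2$. Since $N+b^2=1$ there, the residual is $e^{i\Theta}$ times
$$(\Lambda\rho^{-2}-\lambda^2)p+O\big(\lambda e^{-c_1\lambda(\rho-1)}\big).$$
This is $O(\lambda^{5/6})$ in $L^2$, because $|\Lambda\rho^{-2}-\lambda^2|\lesssim\lambda^{4/3}+\lambda^2(\rho-1)$.

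Let $\Phi=\rho^{-1}\phi\mathbf X$ and $v^0=\mathbb 1_\upsilon\,(\lambda\sin\Theta\;\Phi,\ \cos\Theta\operatorname{curl}\Phi)$. By the above, (8.3) and (8.4),

$$\|(\bar av)'-Lv\|=o(\lambda),\qquad\|v-v^0\|=o(\lambda),\qquad\|v^0\|=\lambda.\tag{8.5}$$

3) *The data.* We have $-\Delta\Phi=\lambda^2\Phi$ on $\upsilon$ and $\Phi=0$ on $\Gamma$. Thus $\|\Phi\|_{H^j(\upsilon)}\lesssim\lambda^j$ for $j\le4$. Let $h=\lambda^{-5/6}$. Take a radial cutoff $\chi_h$ equal to $1$ for $\rho\le1-2h$ and to $0$ for $\rho\ge1-h$, with $|\nabla^j\chi_h|\lesssim h^{-j}$. Put
$$H_0=\operatorname{curl}(\chi_h\Phi),\qquad u_0=\bar u(0)+\eta\lambda^{-4}(0,H_0).$$
Then $\|u_0\|_3\lesssim\eta$, and $u_0$ is charge-free. It is compatible since it equals $\bar u(0)$ near $\Gamma\cup\partial\Omega$. From $\|\phi\|_{L^2(1-2h,1)}\lesssim h\|\phi_\rho\|_{L^2}$ we obtain $\|(0,H_0)-v^0(0)\|=O(\lambda^{5/6})$.

4) *Comparison.* By Corollary 8.2, the solution $u$ is global and $\|u(t)\|_3\lesssim\eta$. The difference $w=u-\bar u$ solves $(\bar aw)'=Lw-F'$ with $F=\theta(u)-\theta(\bar u)-\bar aw$, and $|F'|\lesssim|w|(|w|+|w'|)$. Since $a(u)w'=Lw-(a(u)-\bar a)\bar u'$, we get
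$$\|F'\|\lesssim\|w\|\,\|w\|_{W^{1,\infty}(\Omega_\pm)}.$$
The last factor is bounded. The energy identity (4.6) for $\bar a$ and Gronwall's inequality therefore give $\|w\|=O(\lambda^{-3})$. By (2.1), this improves the bound to $\|F'\|=O(\lambda^{-7/2})$. The same energy estimate for $w-\eta\lambda^{-4}v$ and (8.5) now yield
$$\|w(T)-\eta\lambda^{-4}v^0(T)\|=o(\lambda^{-3}).$$

Let $\mathcal J=x_1\partial_2-x_2\partial_1-e_3\times$ be the generator of rotations of vector fields about the $x_3$-axis. It is skew-symmetric in $L^2(\upsilon)$ on $H^1(\upsilon)$, and $\mathcal J^2v^0=-\ell^2v^0$. As $w=u$ on $\upsilon$, we find at time $T$
$$\ell^4\eta\lambda^{-2}(1+o(1))=\langle w,\mathcal J^4v^0\rangle=-\langle\mathcal J^3u,\mathcal Jv^0\rangle_{L^2(\upsilon)}\lesssim\ell\lambda\,\|u(T)\|_3 .$$
For large $\ell$ this gives $\|u(T)\|_3\gtrsim\eta\gtrsim\|u_0\|_3$. ∎

## Appendix A

### Elliptic estimates

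The first result is a special case of the div-curl estimate for transmission problems, see [20] and [14, Theorem A.5]. Note that a field orthogonal to $\ker M$ is divergence-free on $\Omega$, and its magnetic part has vanishing normal trace.

**Theorem A.1.** *Let $k\in\{1,2,3\}$, and let $b=\operatorname{diag}(\alpha,\beta)\in H^3_\Gamma$ be symmetric and uniformly positive definite. If $w\in\mathcal D$, $Mw\in H^{k-1}_\Gamma$, $f\in H^k_\Gamma$ and $bw-f\perp\ker M$, then $w\in H^k_\Gamma$ and*
$$\|w\|_k\lesssim\|w\|+\|Mw\|_{k-1}+\|f\|_k.$$

For $\varepsilon_0\in C^1(\overline\Omega)$ and $E\times\nu=0$ on $\partial\Omega$, the classical version without interface [20] reads

$$\|E\|_{H^1(\Omega)}\lesssim\|E\|+\|\operatorname{curl}E\|+\|\operatorname{div}(\varepsilon_0E)\|.\tag{A.1}$$

**Theorem A.2** ([10, Theorems 4.16, 4.18 and 4.20]). *Let $k\in\{1,2,3\}$, and let $G$ be one of $\omega$, $\upsilon$, $\Omega_\pm$. Let $b$ be a complex matrix function with uniformly positive Hermitian part, which is $C^3$ up to the boundary on each component of $G$. Let $p\in H^1(G)$ and $\operatorname{div}(b\nabla p)\in H^{k-1}(G)$. Then $p\in H^{k+1}(G)$, provided that one of the following holds on each component of $\partial G$:*

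- *the traces of $p$ lie in $H^{k+1/2}$;*
- *its conormal derivatives lie in $H^{k-1/2}$;*
- *the component belongs to $\Gamma$, $G=\Omega_\pm$, $p$ does not jump, and the jump of its conormal derivative lies in $H^{k-1/2}$.*

### Propagation of singularities

Let $\mathsf E$ be a differential form of class $H^1_{\rm loc}$ on a manifold with boundary. A covector lies outside $\mathrm{WF}_b^{1,1}(\mathsf E)$ if some first-order b-pseudodifferential operator, elliptic at that covector, maps $\mathsf E$ into $H^1_{\rm loc}$. Smooth vector fields tangent to the boundary are such operators. If the set is empty, all of these vector fields map $\mathsf E$ into $H^1_{\rm loc}$.

**Theorem A.3** (Vasy [18, Theorem 1.1]). *On a smooth Lorentzian manifold with timelike boundary, let the form $\mathsf E\in H^1_{\rm loc}$ satisfy the relative boundary condition $\nu\wedge\mathsf E=0$. Assume that $\langle d\mathsf E,d\varphi\rangle+\langle d^*\mathsf E,d^*\varphi\rangle=0$ for all smooth, compactly supported forms $\varphi$ with this boundary condition. Then $\mathrm{WF}_b^{1,1}(\mathsf E)$ is contained in the compressed characteristic set, and it is a union of maximally extended generalized broken bicharacteristics.*
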